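\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}

\begin{document}

\title[Ramification of curves of order less than one]
{The least ramification of holomorphic curves of order less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Bethe algebra of the Gaudin model, we bound a holomorphic curve
of order less than one in terms of its inflection points. For
transcendental nondegenerate curves of lower order $\rho<1$ this gives
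$\limsup N_1/T\ge\Gamma(1-\rho/2)^2/\Gamma(1-\rho)$ in every dimension.
For meromorphic functions and $\rho$ close to $1$ we find the best
constant, which is $\sin\pi\rho$.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic curve $f:\C\to\PP^n$ is given by a reduced representation,
that is, a vector $\bff=(f_0,\dots,f_n)$ of entire functions without common
zeros. Its growth is measured by the characteristic
\[
T(r)=\frac1{2\pi}\int_0^{2\pi}\log\|\bff(re^{i\theta})\|\,d\theta
-\log\|\bff(0)\| ,
\]
and its lower order is $\rho=\liminf\log T(r)/\log r$. Curves in this
paper are transcendental and lie in no hyperplane. The zeros $z_i$ of the
Wronskian $W=\Wr(\bff)$ are the inflection points of $f$. Their integrated
counting function is denoted $N_1(r)$. For $n=1$ the curve is a
meromorphic function and the $z_i$ are its critical points.

The second main theorem bounds $N_1$ from above. We consider the opposite
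problem: how small can the total ramification
\[
\varkappa(f)=\limsup_{r\to\infty}N_1(r)/T(r)
\]
be? Let $\varkappa_n(\rho)$ be its infimum over the curves in $\PP^n$ of
lower order $\rho$.

The problem goes back to F.~Nevanlinna. For meromorphic functions of small
order it was studied by Shea \cite{S}. Eremenko \cite{E} proved that a
meromorphic function of finite lower order with $\varkappa(f)=0$ has
$\rho\in\{1,3/2,2,\dots\}$. Recently Eremenko and Zhang \cite{EZ} found the
possible orders of curves with $\varkappa(f)=0$, and proved the sharp
inequality $\varkappa(f)\ge1$ for curves of order zero. For $0<\rho<1$
their theorem says that $\varkappa(f)>0$, without a numerical bound. To our
knowledge, the value of $\varkappa_n(\rho)$ was not known for any
$\rho\in(0,1)$, even for $n=1$.

We prove three theorems. The first is a version of Hadamard's
factorization theorem for Wronskians.

\begin{thm}\label{A}
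Assume that $\liminf T(r)/r=0$, all $z_i\ne0$, and $\sum|z_i|^{-1}<\infty$.
Then $f$ has a reduced representation such that $W=\prod(1-z/z_i)$ and
\begin{equation}\label{hadamard}
\|\bff(z)\|\le \mathrm{const}\cdot(1+|z|)^n\prod_i\max\{1,|1-z/z_i|\}.
\end{equation}
Consequently,
\begin{equation}\label{reverse}
T(r)\le\frac1{2\pi}\int_0^{2\pi}
N_1\Bigl(\frac r{|1-e^{i\theta}|}\Bigr)\,d\theta+n\log r+O(1).
\end{equation}
\end{thm}

The second gives lower bounds that do not depend on the dimension.

\begin{thm}\label{B}
Let $0\le\rho<1$ and $n\ge1$.
\begin{enumerate}
\item[(i)] We have
\[
\frac{\Gamma(1-\rho/2)^2}{\Gamma(1-\rho)}\ \le\ \varkappa_n(\rho)\ \le\
\begin{cases}1,&\rho\le1/2,\\ \sin\pi\rho,&\rho\ge1/2.\end{cases}
\]
\item[(ii)] Let $f_0,\dots,f_n$ be linearly independent entire functions,
not all polynomials, and $M(r)=\max_{|z|=r}\|\bff(z)\|$. If $\log M$ has
lower order $\rho>0$, then
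\[
\limsup_{r\to\infty}\frac{N_1(r)}{\log M(r)}\ \ge\
\frac{\sin\pi\rho}{\pi\rho}.
\]
This constant is best possible for all $n$ and $\rho$.
\end{enumerate}
\end{thm}

The lower bound in (i) is $1-\pi^2\rho^2/24+O(\rho^3)$ near $0$, equals
$0.847\ldots$ at $1/2$, and is asymptotic to $\pi(1-\rho)$ near $1$. So the
two bounds agree asymptotically at both ends of the interval. Part (ii)
extends the P\'olya--Valiron inequality from one function to Wronskians.

The third theorem solves the extremal problem on an interval of orders.

\begin{thm}\label{C}
There is $\rho_0<1$ such that $\varkappa_1(\rho)=\sin\pi\rho$ for
$\rho_0<\rho<1$.
\end{thm}

The same constant occurs in the theorem of Edrei and Fuchs \cite{EF}, where
zeros and poles are counted instead of critical points. Our $\rho_0$ comes
from a compactness argument and is not explicit. We do not determine
$\varkappa_n(\rho)$ for the remaining positive orders or for $n\ge2$.

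The proofs rest on the correspondence of Mukhin, Tarasov and Varchenko
\cite{MTV1,MTV2} between spaces of polynomials with a given Wronskian and
eigenvectors of the Bethe algebra, in the form given to it by Karp and
Purbhoo \cite{KP}. The idea of using \cite{KP} to estimate spaces of
polynomials, and of transferring the estimates to holomorphic curves, is
due to Eremenko and Zhang \cite{EZ}. We write the Cauchy kernel of a space
of polynomials as an eigenvalue of an average of tensor products of normal
matrices, whose norms can be computed exactly. This operator is a relative
of the Baxter and Hecke operators in \cite{EFK} and of the master
$T$-operator in \cite{ALTZ}. For Theorem \ref{C} we also use subharmonic
limits as in \cite{E,EZ}, the rearrangement argument of \cite{EF}, and an
estimate of analytic capacity from \cite{T}.

Section \ref{sec poly} deals with spaces of polynomials. Theorems \ref{A}
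and \ref{B} are proved in Section \ref{sec curves}. In Section
\ref{sec small} we show that a meromorphic function with $\rho<1$ and small
$\varkappa(f)$ resembles an exponential at every large scale. Theorem
\ref{C} is proved in Section \ref{sec sharp}. For standard facts of
Nevanlinna theory see \cite{GO}.

\section{Spaces of polynomials}\label{sec poly}

\subsection{Bethe algebra}
A vector $\bp=(p_0,\dots,p_n)$ of holomorphic functions is called
{\it normalized} if $p_j^{(i)}(0)=\delta_{ij}$ for $0\le i,j\le n$. In this
section $\bp$ is a normalized vector of polynomials, and
\[
W=\Wr(\bp)=\prod_{i=1}^m(1-z/z_i),\qquad \sigma=\sum_{i=1}^m|z_i|^{-1}.
\]
For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_{n+1}\ge0)$ set
$\Delta^\lambda=\det\bigl(p_j^{(i+\lambda_{n+1-i})}\bigr)_{i,j=0}^n$.
Let $\chi^\lambda$ be the corresponding irreducible character of the
symmetric group. For $I\subset\{1,\dots,m\}$ let $S_I$ be the group of
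permutations of $I$. It acts on $(\C^{n+1})^{\otimes m}$ by unitary
operators. The Bethe algebra is generated by the commuting operators
\[
b^\lambda(a)=\sum_{|I|=|\lambda|}\ \prod_{i\in I}\frac1{a-z_i}\
\sum_{\pi\in S_I}\chi^\lambda(\pi)\,\pi .
\]

\begin{thm}[{\cite[Theorem 1.3 and Proposition 2.9]{KP}}]\label{KP}
There is a unit vector $\Psi\in(\C^{n+1})^{\otimes m}$ such that
$b^\lambda(a)\Psi=\bigl(\Delta^\lambda(a)/W(a)\bigr)\Psi$ for all $\lambda$
and all $a$ with $W(a)\ne0$.
\end{thm}

The $z_i$ need not be distinct. In \cite{KP} the eigenvector lies in a
Specht module with at most $n+1$ rows. Such a module embeds in
$(\C^{n+1})^{\otimes m}$ by Schur--Weyl duality.

\subsection{Cauchy kernel}
Set
\[
D(a,z)=\det\bigl(\bp(a),\bp'(a),\dots,\bp^{(n-1)}(a),\bp(z)\bigr).
\]
Let $P_\xi$ be the orthogonal projection of $\C^{n+1}$ onto a line $\xi$,
and $d\xi$ the invariant probability measure on $\PP^n$.

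\begin{prop}\label{kernel}
We have
\[
D(a,z)\,\Psi=\frac{(z-a)^n}{n!}\int_{\PP^n}\bigotimes_{i=1}^m
\Bigl[\Bigl(1-\frac a{z_i}\Bigr)(1-P_\xi)+
\Bigl(1-\frac z{z_i}\Bigr)P_\xi\Bigr]\Psi\;d\xi .
\]
In particular,
\begin{equation}\label{Dbound}
|D(a,z)|\le\frac{|z-a|^n}{n!}\prod_{i=1}^m\max\{|1-a/z_i|,\,|1-z/z_i|\}.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $W(a)\ne0$. The operator
$\int P_\xi^{\otimes s}d\xi$ has trace one, commutes with the unitary
group, and is supported on the symmetric tensors. By Schur's lemma it
equals $\frac{n!}{(n+s)!}\sum_{\pi\in S_s}\pi$. The $i$-th factor under the
integral is $(1-a/z_i)\bigl(1+\frac{z-a}{a-z_i}P_\xi\bigr)$. So the right
hand side equals
\[
W(a)\sum_{s\ge0}\frac{(z-a)^{n+s}}{(n+s)!}\,b^{(s)}(a)\Psi
=\sum_{s\ge0}\frac{(z-a)^{n+s}}{(n+s)!}\,\Delta^{(s)}(a)\,\Psi .
\]
This is $D(a,z)\Psi$ by Taylor's formula. The norm of the $i$-th factor is
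the $i$-th maximum in \eqref{Dbound}.
\end{proof}

\subsection{A majorant for the normalized basis}

\begin{thm}\label{poly}
There is a constant $C_n$, depending only on $n$, such that
\[
\|\bp(z)\|\le C_n\bigl(1+(1+\sigma)|z|\bigr)^n\,\Pi(z),\qquad
\Pi(z)=\prod_{i=1}^m\max\{1,|1-z/z_i|\}.
\]
\end{thm}

\begin{proof}
Assume first that $\sigma\le1$. By \eqref{Dbound} we have
$|D(a,z)|\le e(1+|z|)^n\Pi(z)$ for $|a|\le1$. The same bound holds for the
coefficient $D_k(z)$ of $a^k$ in $D(a,z)$.

The cofactor of $p_j(z)$ in $D(a,z)$ is, up to sign, the Wronskian of the
other $n$ polynomials at $a$. It has the form
$\pm a^{n-j}/(n-j)!+O(a^{n-j+1})$. Hence
\[
D_k=\pm\,p_{n-k}/k!+\sum_{j>n-k}d_{kj}\,p_j,\qquad k=0,\dots,n,
\]
where the $d_{kj}$ are universal polynomials in the numbers $p_l^{(i)}(0)$,
$i<2n$. For $i>n$ such a number is $\pm\Delta^\lambda(0)$ with
$|\lambda|=i-l$, and Theorem \ref{KP} gives
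$|\Delta^\lambda(0)|\le\chi^\lambda(1)\sigma^{|\lambda|}$. So the $d_{kj}$
are bounded in terms of $n$. Solving the triangular system we get
$\|\bp(z)\|\le C_n(1+|z|)^n\Pi(z)$.

In general, apply this bound to the normalized vector $(s^jp_j(z/s))_j$
with $s=1+\sigma$.
\end{proof}

The factors of $\Pi$ cannot be decreased. Indeed, for the normalized basis
of the span of $1,z,\dots,z^{n-1},(1-z)^{m+n}$ we have
$\|\bp(z)\|^{1/m}\to\max\{1,|1-z|\}$ as $m\to\infty$.

\section{Holomorphic curves}\label{sec curves}

\subsection{Conventions}
We treat both parts of Theorem \ref{B} together. Let $B$ denote $T$ or
$\log M$. In both cases $B(r)/\log r\to\infty$. Let $\nu_1(t)$ be the
number of zeros of $W$ in $|z|\le t$.

Suppose that $\limsup N_1/B<c$. Move the origin by at most $1/2$ to a point
where $W\ne0$. For each of $N_1$, $T$, $\log M$, the new function at $r$ is
at most $1+o(1)$ times the old one at $r+1/2$, plus $O(1)$, and conversely.
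A linear change of coordinates alters $B$ by $O(1)$. So, keeping the lower
order, we may assume that
\begin{equation}\label{H}
\bff\text{ is normalized, and }\ N_1(r)\le c\,B(r+1)\ \text{ for large }r.
\end{equation}

If $B$ has finite lower order $\rho$, then it has {\it P\'olya peaks} of
order $\rho$, see \cite{DS}. These are numbers $r_k\to\infty$ such that,
for some $\epsilon_k\to0$,
\begin{equation}\label{peak}
B(sr_k)\le(1+\epsilon_k)s^\rho B(r_k),\qquad\epsilon_k\le s\le1/\epsilon_k .
\end{equation}

\subsection{Polynomial approximation}
Let $\bff$ be normalized. For every $R$ there is a function $h$,
holomorphic in $|z|<R$, such that $h(0)=0$ and $\bg=e^{-h}\bff$ satisfies
$\|\bg\|\le e^{B(R)}$ in that disc. For $B=\log M$ take $h=0$. For $B=T$ let
$\re h+T(R)$ be the Poisson integral of $\log\|\bff\|$.

Let $J=(g_j^{(i)}(0))_{i,j=0}^n$. This matrix is unitriangular. We have
$\re h\ge-B(R)-1$ in a fixed neighborhood of $0$. So $h^{(i)}(0)=O(B(R))$
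by the Borel--Carath\'eodory inequality, and
\begin{equation}\label{J}
\|J\|+\|J^{-1}\|=O(B(R)^n),\qquad R\to\infty .
\end{equation}

\begin{lem}\label{approx}
Let $0<\eta\le1$. There is $C=C(n,\eta)$ such that for all large $R$ some
Taylor polynomial $\bq$ of $\bg$, of order at least $n$, has the following
properties.
\begin{enumerate}
\item[(i)] $\|\bq-\bg\|\le e^{-B(R)}$ for $|z|\le R/2$.
\item[(ii)] $\Wr(\bq)$ has at most $CB(R)$ zeros.
\item[(iii)] For $0<t\le R/50$, at most $\nu_1((1+\eta)t)$ of them lie in
$|z|\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $B=B(R)$, and let $\bq$ be the Taylor polynomial of order
$d=\lceil LB\rceil$. By Cauchy's estimates, $\|\bq-\bg\|\le e^B2^{-d}$ for
$|z|\le R/2$. For large $R$ and $|z|\le R/4$ they also give
\[
|\Wr(\bg)|\le e^{(n+2)B},\qquad|\Wr(\bq)-\Wr(\bg)|\le e^{(n+2)B}2^{-d}.
\]
The function $\Wr(\bg)=e^{-(n+1)h}W$ equals $1$ at the origin. By the
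minimum modulus theorem \cite[Chapter I, Theorem 11]{L}, for $t\le R/50$
there is a circle $|z|=t'$, $t<t'<(1+\eta)t$, on which
$|\Wr(\bg)|\ge e^{-C'B}$, where $C'=C'(n,\eta)$. Take $L$ large in terms of
$n$ and $C'$, and apply Rouch\'e's theorem.
\end{proof}

Define a probability measure $\mu$ on $(0,\infty)$ as follows. For $B=T$ it
is the distribution of $|1-e^{i\theta}|^{-1}$ with $\theta$ uniform. For
$B=\log M$ it is $(1+s)^{-2}ds$. Then
\begin{equation}\label{mu}
\int\log^+(sx)\,d\mu(s)=
\begin{cases}
\frac1{2\pi}\int_0^{2\pi}\log^+|1-xe^{i\theta}|\,d\theta,&B=T,\\[2pt]
\log(1+x),&B=\log M.
\end{cases}
\end{equation}
The first formula is Cartan's identity for the function $1-z$. The second
follows by integration by parts. Both expressions are at most $x$.

\begin{prop}\label{local}
Let $\bff$ be normalized and $0<\eta\le1$. There is $C=C(n,\eta)$ such that,
as $R\to\infty$, uniformly for $r\le R/2$,
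\[
B(r)\le\int N_1\bigl(\min\{(1+\eta)sr,\,R/2\}\bigr)\,d\mu(s)
+\Bigl(C\frac rR+o(1)\Bigr)B(R).
\]
\end{prop}

\begin{proof}
Let $\zeta_i$ be the zeros of $\Wr(\bq)$. By Lemma \ref{approx} they avoid
a fixed neighborhood of $0$, so $\sum|\zeta_i|^{-1}=O(B(R))$. Apply Theorem
\ref{poly} to the normalized vector $\bq J^{-1}$. Together with \eqref{J}
this gives
\[
\log\|\bg(z)\|\le\sum_i\log^+|1-z/\zeta_i|+o(B(R)),\qquad|z|\le R/2 .
\]
Take the mean, respectively the maximum, over $|z|=r$. By \eqref{mu},
\[
B(r)\le\int\sum_i\log^+\frac{sr}{|\zeta_i|}\,d\mu(s)+o(B(R)).
\]
By Lemma \ref{approx}, for all $t>0$,
\[
\sum_i\log^+\frac t{|\zeta_i|}\le
N_1\bigl(\min\{(1+\eta)t,R/2\}\bigr)+CB(R)\log^+\frac{50t}R .
\]
Put $t=sr$, integrate, and use \eqref{mu} for the last term.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Multiply $\bff$ by a zero-free entire function so that $W=\prod(1-z/z_i)$,
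and normalize it by a matrix of determinant one. Apply Lemma \ref{approx}
with $\eta=1$ along a sequence $R\to\infty$ such that $T(R)/R\to0$. The
zeros $\zeta_i$ of $\Wr(\bq)=\prod(1-z/\zeta_i)$ satisfy
\begin{equation}\label{tails}
\sum_{|\zeta_i|>t}\frac1{|\zeta_i|}\le
\int_t^\infty\frac{\nu_1(2x)}{x^2}\,dx+O\Bigl(\frac{T(R)}R\Bigr),\qquad t\ge0.
\end{equation}
So the functions $\Wr(\bq)$ are locally uniformly bounded. The same is then
true of $\Wr(\bg)=e^{-(n+1)h}W$, since the difference tends to zero. By
Hurwitz's theorem, any subsequential limit is $W$ times a zero-free
function. Hence the $\zeta_i$ converge to the $z_i$ on compact sets, and
\eqref{tails} shows that the limit is $W$.

Thus $h\to0$ and $\bq J^{-1}\to\bff$ locally uniformly. By \eqref{tails} we
can pass to the limit in Theorem \ref{poly}, which gives \eqref{hadamard}.
Formula \eqref{reverse} follows from \eqref{hadamard} and \eqref{mu}.
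\qed

\subsection{Proof of Theorem \ref{B}}
Assume \eqref{H}. Apply Proposition \ref{local} with $r=r_k$ and
$R=\Lambda r_k$, where $\Lambda\ge2$ is fixed. Divide by $B(r_k)$. The
integrand becomes uniformly bounded, so \eqref{peak} and Fatou's lemma give
\[
1\le c\,(1+\eta)^\rho\int s^\rho\,d\mu(s)+C\Lambda^{\rho-1}.
\]
Let $\Lambda\to\infty$ and then $\eta\to0$. The lower bounds in (i) and
(ii) follow from the beta integrals
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|1-e^{i\theta}|^\rho}
=\frac{\Gamma(1-\rho)}{\Gamma(1-\rho/2)^2},\qquad
\int_0^\infty\frac{s^\rho\,ds}{(1+s)^2}=\frac{\pi\rho}{\sin\pi\rho}.
\]

For the upper bounds take $\bff=(1,z,\dots,z^{n-1},g)$ with $g^{(n)}=G$, a
transcendental entire function of finite order. Then $W$ is a constant
multiple of $G$, and $T(r,G)\le T(r)+O(\log r)$ by the lemma on the
logarithmic derivative. So $\varkappa(f)\le1$, which settles $\rho=0$. For
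$0<\rho<1$ let $G=\prod_{j\ge1}(1+zj^{-1/\rho})$ be the Lindel\"of function.
Then $N_1(r)\sim r^\rho/\rho$ and $\log M(r)\sim\pi r^\rho/\sin\pi\rho$.
For $\rho\ge1/2$ we also have $T(r,G)\sim r^\rho/(\rho\sin\pi\rho)$, see
\cite{GO}. This proves the remaining claims.
\qed

\section{Meromorphic functions with small ramification}\label{sec small}

From now on $n=1$, $B=T$, $f=f_1/f_0$, and \eqref{H} holds with
$0<c\le1/4$. The letter $C$ denotes absolute constants, and $\delta>0$ is
sufficiently small. A {\it transform} of $f$ is a function
$F=\ell(\bff)/\ell'(\bff)$, where $\ell,\ell'$ are independent linear forms.
It has the same critical points as $f$. Let $\nu(r)$ be the maximum over
$w\in\PP^1$ of the number of $w$-points of $f$ in $|z|\le r$. It is also the
same for all transforms.

\subsection{Growth}

\begin{lem}\label{growth}
There is an absolute constant $A$ such that $T(r/A)\le T(r)/2$ and
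$T(r)\le C\nu(r)$ for large $r$.
\end{lem}

\begin{proof}
Proposition \ref{local} gives $T(r/A)\le(c+C/A+o(1))T(r)$, which proves the
first claim. The function $rT'(r)$ is the spherical average over $w$ of the
number of $w$-points in $|z|\le r$. So
$T(r)/2\le T(r)-T(r/A)\le\nu(r)\log A$.
\end{proof}

\subsection{Almost exponential functions}
We call $F$ {\it $\delta$-exponential at radius $t$ with exponent $K\in\C$}
if for $|z|<t$
\begin{equation}\label{exp}
\frac{F'}F=K+H+\phi,\qquad\phi(z)=\sum_{j=1}^m\frac{\epsilon_j}{z-a_j},
\end{equation}
where $\epsilon_j=\pm1$, $a_j\in\C$, the function $H$ is holomorphic, and
\[
H(0)=0,\qquad|H|\le100\,\delta|K|,\qquad m+1\le\delta\,t|K| .
\]
We cancel opposite terms in $\phi$. Then the $a_j$ in $|z|<t$ are the zeros
and poles of $F$, listed with multiplicity.

We need the following estimate for the analytic capacity $\gamma$, see
\cite[Chapters 4 and 6]{T}. If the maximal Cauchy transform of a complex
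measure of total variation $m$ exceeds $\lambda$ on a compact set $Y$, then
$\gamma(Y)\le Cm/\lambda$. Recall also that
$\operatorname{diam}Y\le4\gamma(Y)$ if $Y$ is connected.

\begin{lem}\label{cluster}
Let a transform $F$ be $\delta$-exponential at radius $t$ with exponent $K$.
\begin{enumerate}
\item[(i)] Every component of $\{|z|<t:\ |F'/F-K|>|K|/2\}$ has diameter at
most $C\delta t$.
\item[(ii)] The total number of zeros and poles of $F$ in $|z|\le t/4$ is
at most $\nu_1(t/3)$.
\item[(iii)] $\nu(t/2)\le Ct|K|$.
\end{enumerate}
\end{lem}

\begin{proof}
On the set in (i) we have $|\phi|>|K|/4$. So every arc in this set that
avoids the $a_j$ has diameter at most $Cm/|K|$. This proves (i).

A zero or pole in $|z|\le t/4$ lies in one of these components, say
$\Omega$, and $\overline\Omega\subset\{|z|<t/3\}$. The function $F'/F$ maps
$\Omega$ properly onto $\{|w-K|>|K|/2\}\cup\{\infty\}$, so it has as many
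zeros as poles in $\Omega$. A zero or pole of $F$ of multiplicity $l$ is a
simple pole of $F'/F$ and a critical point of multiplicity $l-1$. The other
critical points are the zeros of $F'/F$. This proves (ii).

Write $F=e^SP/Q$, where $S'=K+H$, $S(0)=0$, and $P,Q$ are polynomials with
$\deg P+\deg Q\le m$. For (iii) it is enough to count the zeros of
$Z=e^SP-wQ$, $w\ne0,\infty$. By Cartan's lemma there are discs with sum of
radii at most $t/100$ such that, in the rest of the disc $|z|\le t$, each
of $|P|,|Q|$ is at least $e^{-Cm}$ times its maximum over $|z|\le t$.
Choose points $z_\pm$ outside these discs with $|z_\pm|\le t/10$ and
$\pm\re Kz_\pm\ge t|K|/20$. Then
\[
\log|F(z_+)/F(z_-)|\ge(1/10-C\delta)\,t|K|\ge\log4 .
\]
So $|F/w|\notin(1/2,2)$ at one of the two points. At that point
$|Z|\ge M_0e^{-Ct|K|}$, where $M_0=\max_{|z|\le t}\max\{|P|,|wQ|\}$. Also
$|Z|\le M_0e^{Ct|K|}$ for $|z|<t$. Jensen's formula centered at that point
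gives (iii).
\end{proof}

\subsection{Passing to smaller radii}

\begin{lem}\label{descent}
Let $c$ be small enough in terms of $\delta$. There is $t_*=t_*(f,c)$ with
the following property. If a transform $F$ is $\delta$-exponential at
radius $t\ge t_*$ with exponent $K$, then it is $\delta$-exponential at
radius $t/8$ with an exponent $\tilde K$ such that
$|\tilde K-K|\le8\delta|K|$.
\end{lem}

\begin{proof}
Let $\phi_1$ be the sum of the terms of $\phi$ with $|a_j|>t/4$. Then
$|\phi_1|\le8\delta|K|$ for $|z|<t/8$. Put $\tilde K=K+\phi_1(0)$ and
$\tilde H=H+\phi_1-\phi_1(0)$. By Schwarz's lemma,
$|\tilde H|\le(100/8+16)\delta|K|\le100\delta|\tilde K|$ for $|z|<t/8$. Let
$\tilde m$ be the number of the remaining terms of $\phi$. By \eqref{H} and
Lemmas \ref{growth} and \ref{cluster}, for large $t$,
\[
\tilde m+1\le\nu_1(t/3)+1\le Cc\,T(t/2)\le Cc\,\nu(t/2)\le Cc\,t|K| .
\]
For small $c$ this is at most $\delta t|\tilde K|/8$.
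\end{proof}

\subsection{Existence at large radii}

\begin{lem}\label{start}
Let $c$ be small enough in terms of $\delta$, and let $f$ have lower order
less than one. Then for infinitely many $j$ some transform of $f$ is
$\delta$-exponential at radius $8^j$.
\end{lem}

\begin{proof}
Otherwise, for every $k\ge2$ there is a counterexample with $c=k^{-2}$. For
that function take a P\'olya peak $r$ and the power $t_k$ of $8$ in
$[r,8r)$. Put $R=kt_k$ and $T_k=T(t_k)$, and take $\bg,\bq$ from Lemma
\ref{approx} with $\eta=1$. We choose $r$ so large that no transform is
$\delta$-exponential at radius $t_k$, Lemma \ref{growth} applies from $t_k$
on, and
\[
T_k\to\infty,\qquad T(R)\le16kT_k,\qquad\log\|J^{-1}\|=o(T_k).
\]
By Lemma \ref{growth}, $T(R)/T_k\to\infty$. Rescale the variable so that
$t_k=1$. We pass to subsequences without mention.

{\it The limit equation.} Let $\zeta_i$ be the zeros of $\Wr(\bq)$. Call a
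zero inner if $|\zeta_i|\le k/50$, and outer otherwise. There are at most
$cT(R)=o(T_k)$ inner zeros. So
$T_k^{-1}\sum_{\rm inner}|z-\zeta_i|^{-1}\to0$ in $L^1_{\rm loc}$, and
pointwise on a set $X$ of full measure that contains no zeros. There are
$O(kT_k)$ outer zeros. Hence $\sum_{\rm outer}|\zeta_i|^{-1}=O(T_k)$, and
for outer zeros $(z-\zeta_i)^{-1}=-(1+O(1/k))\zeta_i^{-1}$ on compact sets.

Every $y$ in the span of $q_0,q_1$ satisfies $y''-b_1y'+b_2y=0$. By Theorem
\ref{KP} with $\lambda=(1)$ and $\lambda=(1,1)$,
\[
b_1=\sum_i\frac1{z-\zeta_i},\qquad
b_2=\sum_{i<j}\frac{c_{ij}}{(z-\zeta_i)(z-\zeta_j)},
\]
where $c_{ij}=\langle(1-(i\,j))\Psi,\Psi\rangle\in[0,2]$ do not depend on
$z$. So there are constants $\alpha_1,\alpha_2$ such that
$b_1/T_k\to\alpha_1+\alpha_2$ and $b_2/T_k^2\to\alpha_1\alpha_2$ on $X$.

{\it Limits of solutions.} Fix $a\in X$. Let $y_k$ be solutions with
$|y_k(a)|^2+|y_k'(a)|^2=1$, and $u_k=T_k^{-1}\log|y_k|$. Theorem \ref{poly},
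with the origin at $a$, gives $u_k\le C|z-a|+o(1)$ on compact sets. By
Cauchy's estimates, $\sup u_k\ge-o(1)$ on every disc centered at $a$. So
$u_k\to u$ in $L^1_{\rm loc}$, where $u$ is subharmonic and $u(a)=0$.

It follows that $y_k'/(T_ky_k)\to2\partial u$ and
$y_k''/(T_k^2y_k)\to(2\partial u)^2$ locally in measure, see
\cite[Lemma 2.4]{EZ}. Indeed, the first statement is the convergence of
gradients of subharmonic functions. Locally, $(y_k'/y_k)'$ is a sum of
$O(T_k)$ terms $-(z-\zeta)^{-2}$ and a term $O(T_k)$. Hence
$\int|(y_k'/y_k)'|^{2/3}=O(T_k)$, which gives the second statement.
Therefore
\begin{equation}\label{slopes}
2\partial u\in\{\alpha_1,\alpha_2\}\quad\text{almost everywhere.}
\end{equation}

Write $y_k=\ell_k(\bq)$. The bounds for $u_k$ and $J^{-1}$ give
$\|\ell_k\|\le e^{O(T_k)}$. So
$|\ell_k(\bg)-y_k|\le e^{O(T_k)-T(R)}$, and $T_k^{-1}\log|\ell_k(\bg)|$ has
the same limit $u$. If $\alpha_1=\alpha_2$, then all such limits are
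harmonic. Then $\nu(t_k)=o(T_k)$, contrary to Lemma \ref{growth}. Hence
$\alpha_1\ne\alpha_2$. By \eqref{slopes} and subharmonicity,
\[
u(z)=\re\alpha_1(z-a)+\chi(x),\qquad x=\re(\alpha_2-\alpha_1)(z-a),
\]
where $\chi$ is convex, $\chi(0)=0$, and the slopes of $\chi$ lie in
$\{0,1\}$.

{\it Choice of the transform.} Apply this to the two solutions $y,\hat y$
that form a normalized basis at $a$. Their Wronskian is
\[
y\hat y\,(\hat y'/\hat y-y'/y)=\prod_i\frac{z-\zeta_i}{a-\zeta_i}.
\]
The logarithm of its modulus, divided by $T_k$, tends to
$\re(\alpha_1+\alpha_2)(z-a)$ on $X$. The logarithmic derivatives are
$O(T_k)$ in measure. So the two limits satisfy $\chi(x)+\hat\chi(x)\ge x$.
By convexity, one of them has slope $1$ for all $x>0$, and one of them has
slope $0$ for all $x<0$.

Choose $a$ once so that the disc $|z|\le3$ lies in $\{x<0\}$, and once so
that it lies in $\{x>0\}$. We get forms $\ell_k^1,\ell_k^2$ such that
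$T_k^{-1}\log|\ell_k^j(\bg)|\to\re\alpha_jz+\mathrm{const}$ in this disc.
Each $\ell_k^j(\bg)$ has $o(T_k)$ zeros in $|z|\le2$. Dividing it by the
monic polynomial with these zeros does not change the limit, and makes the
logarithm harmonic in $|z|<2$. So the derivatives converge uniformly in
$|z|\le1$. Thus the transform $F=\ell_k^2(\bg)/\ell_k^1(\bg)$ satisfies
\eqref{exp} in the unit disc with $K/T_k\to\alpha_2-\alpha_1$, $H=o(T_k)$
and $m=o(T_k)$. This contradicts the choice of $t_k$.
\end{proof}

\begin{prop}\label{structure}
Let $c$ be small enough in terms of $\delta$, and let $f$ have lower order
less than one. Then there are a transform $F$ and an integer $j_0\ge1$ such
that $F$ is $\delta$-exponential at every radius $8^j$, $j\ge j_0$, with
exponents satisfying $|K_j-K_{j+1}|\le8\delta|K_{j+1}|$.
\end{prop}

\begin{proof}
By Lemmas \ref{descent} and \ref{start}, for every $k$ there is a transform
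$F_k=\ell_k(\bff)/\ell_k'(\bff)$ with these properties for $j_0\le j\le k$,
where $j_0$ does not depend on $k$. We may assume that the forms have norm
one and converge to $\ell,\ell'$. Put $F=\ell(\bff)/\ell'(\bff)$. Then
$F_k'/F_k\to F'/F$ off a discrete set.

Fix $t=8^j$. In \eqref{exp} the integral of $|\phi|$ over $|z|<t$ is at most
$2\pi tm$. So $|F_k'/F_k-K|\le|K|/2$ on at least half of this disc. Hence
the exponents at radius $t$ are bounded in $k$. Since $|K|\ge1/(\delta t)$,
we also get $F'\not\equiv0$, so $F$ is a transform. The numbers $m$ are
bounded too. Along a diagonal subsequence all the data in \eqref{exp}
converge, where terms with $a_j\to\infty$ are dropped.
\end{proof}

\section{The sharp constant}\label{sec sharp}

We estimate $T(r)$ by a sum over the zeros and poles of $F$, and then
replace them by nearby critical points. The next lemma shows that nothing
is lost in the replacement.

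\subsection{A kernel and its harmonic majorants}
For a measurable subset $E$ of the unit circle, with complement $E^c$, put
\[
v_E(\zeta)=\frac1{2\pi}\int_E\log|1-e^{i\theta}/\zeta|\,d\theta,\qquad
v=\max\{v_E,v_{E^c}\}.
\]
Then $v_E+v_{E^c}=\log^+(1/|\zeta|)$, so $v\ge0$. Let
$2\beta=\max\{|E|,|E^c|\}$ and
\begin{equation}\label{vstar}
v^*(\zeta)=\frac1\pi\int_0^\beta\log\Bigl|1+\frac{e^{i\theta}}{|\zeta|}\Bigr|\,
d\theta=\frac1\pi\int_0^\infty\log^+\frac s{|\zeta|}\
\frac{\sin\beta\;ds}{1+2s\cos\beta+s^2}.
\end{equation}
The second equality is checked by differentiating in $|\zeta|$. Clearly
$v^*(\zeta)\le1/|\zeta|$. Define the arcs $E_0=\{\cos\theta>0\}$ and
$I_\pm=\{\pm\cos\theta\ge1/4\}$.

\begin{lem}\label{majorant}
There is an absolute constant $\epsilon>0$ with the following property. Let
$I_+\subset E$, $I_-\subset E^c$, and $|E\triangle E_0|\le\epsilon$. Then:
\begin{enumerate}
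\item[(i)] $\pm(v_{E^c}-v_E)\ge1/40$ within distance $\epsilon$ of $I_\pm$;
\item[(ii)] for every $\zeta_0\ne0$, the function $v$ has a harmonic
majorant $h$ in the disc $U=\{|\zeta-\zeta_0|<\epsilon|\zeta_0|\}$ such that
$h(\zeta_0)\le v^*(\zeta_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $E$ by $-E^c$ and $\zeta$ by $-\zeta$ if necessary, assume that
$|E|=2\beta$. Write $\varphi=\arg\zeta$, $l=\min\{|\zeta|,1/|\zeta|\}$ and
$L=\log^+(1/|\zeta|)$. Then
\[
v_E=\tfrac\beta\pi L+\psi,\qquad v_{E^c}=\bigl(1-\tfrac\beta\pi\bigr)L-\psi,
\qquad v^*=\tfrac\beta\pi L+\psi^*,
\]
where
\[
\psi=\frac1{2\pi}\int_E\log|1-le^{i(\theta-\varphi)}|\,d\theta,\qquad
\psi^*=\frac1\pi\int_0^\beta\log|1+le^{i\theta}|\,d\theta .
\]
Rearrangement gives $\psi\le\psi^*$. Applied to $E^c$ it gives
$-\psi\le\psi^*$, because
\[
\int_{\pi-\beta}^\beta\log|1+le^{i\theta}|\,d\theta
=\int_{\pi/2}^\beta\log|1-l^2e^{2i\theta}|\,d\theta\ge0
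\qquad\text{for }\ \pi/2\le\beta\le3\pi/4 .
\]
Therefore
\begin{equation}\label{sandwich}
v\le\tfrac\beta\pi L+|\psi|\le v^*.
\end{equation}

Let $\psi_0(l,\varphi)$ be the function $\psi$ for $E=E_0$. It is even in
$\varphi$ and changes sign under $\varphi\mapsto\pi-\varphi$. For
$0<\varphi<\pi$,
\[
\frac{\partial\psi_0}{\partial\varphi}
=\frac1{4\pi}\log\frac{1+2l\sin\varphi+l^2}{1-2l\sin\varphi+l^2}
\ge\frac{l\sin\varphi}{2\pi}.
\]
The functions $l^{-1}\log|1-le^{i\theta}|$ are bounded in $L^2(d\theta)$.
So $|\psi-\psi_0|$ and $|\psi^*-\psi_0(l,\pi)|$ are at most
$Cl\sqrt\epsilon$. For small $\epsilon$ we get
\begin{align}
-\operatorname{sgn}(\cos\varphi)\,\psi&\ge l/40
&&\text{if }|\cos\varphi|\ge1/5,\label{sign}\\
|\psi|&\le\psi^*-l/40&&\text{if }|\cos\varphi|\le4/5.\label{gap}
\end{align}
Part (i) follows from \eqref{sign}. For (ii) let $\varphi_0=\arg\zeta_0$.

Suppose that $|\cos\varphi_0|\ge1/2$. If $U$ misses the unit circle, take
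$h=\frac\beta\pi L+|\psi|$, which is harmonic by \eqref{sign}. If $U$ meets
the circle, it meets it inside $I_-$ or inside $I_+$. By \eqref{sign} we
then have $v=v_E$, respectively $v=v_{E^c}$, in $U$. This function is
harmonic in $U$, and we take $h=v$. In both cases \eqref{sandwich} gives
the claim.

Suppose that $|\cos\varphi_0|<1/2$. The oscillation of $\psi^*$ in $U$ is at
most $C\epsilon l$, since
$l\,d\psi^*/dl=\frac1\pi\arg(1+le^{i\beta})$. By \eqref{gap} we have
$v\le\frac\beta\pi L+\psi^*(\zeta_0)-l/80$ in $U$. If $U$ misses the circle,
take $h=\frac\beta\pi L+\psi^*(\zeta_0)$. Otherwise $L\le C\epsilon$ and
$l\ge1/2$ in $U$, and we take the constant $h=\psi^*(\zeta_0)$.
\end{proof}

\subsection{Estimate by zeros and poles}
Fix a sufficiently small absolute constant $\delta$. Let $c_0>0$ be such
that Proposition \ref{structure} holds for $c\le c_0$. Let $f$ satisfy
\eqref{H} with $c\le c_0$ and have lower order $\rho\in(0,1)$. Let $F$ be
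the transform given by that proposition. Its Nevanlinna characteristic is
$T(r)+O(1)$.

Fix $\Lambda\ge4$. Let $r$ be a large P\'olya peak and $R=\Lambda r$. We
write $\mathcal E$ for any quantity bounded by $CT(8R)/\Lambda+O(\log r)$.

\begin{lem}\label{zeros}
After a rotation of the plane there is a set $E$ as in Lemma \ref{majorant}
such that
\[
T(r)\le\sum_{0<|a|<R}v(a/r)+\mathcal E,
\]
where $a$ runs over the zeros and poles of $F$ with multiplicity.
\end{lem}

\begin{proof}
Take $t=8^j\in[2r,16r)$ and rotate so that $K=K_j>0$. The numbers
$8^i|K_i|$ grow by a factor at least $4$ at each step. Hence
$\log r=o(Kr)$ and $N(r,0,F)+N(r,\infty,F)\le C\delta Kr$. Integrating
\eqref{exp} we get, for $|z|=r$,
\begin{equation}\label{logF}
\Bigl|\,\log|F(z)|-K\re z-\sum_{i=1}^m\epsilon_i
\log\frac{|z-a_i|}{\max\{r,|a_i|\}}\,\Bigr|\le C\delta Kr .
\end{equation}
So $\log|F(re^{i\theta})|$ differs from $Kr\cos\theta$ by at most
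$C\delta Kr$ in $L^1(d\theta)$. Put
\[
E=\bigl(\{e^{i\theta}:|F(re^{i\theta})|>1\}\cup I_+\bigr)\setminus I_- .
\]
Then $|E\triangle E_0|\le C\sqrt\delta\le\epsilon$. The proximity function
of $F$ is
\begin{equation}\label{prox}
m(r,F)=\frac1{2\pi}\Bigl(\int_E\log|F|+\int_{I_-}\log^+|F|
+\int_{I_+}\log^+\frac1{|F|}\Bigr),
\end{equation}
where $F$ is evaluated at $re^{i\theta}$. By the Poisson--Jensen formula,
on $|z|=r$ we have $\log|F(z)|=\sum_{0<|a|<R}\pm\log|1-z/a|+\mathcal E$.
So the first term of \eqref{prox}, added to $N(r,\infty,F)$, gives
\begin{equation}\label{main}
\sum_{\text{zeros}}v_E(a/r)+\sum_{\text{poles}}v_{E^c}(a/r)+\mathcal E .
\end{equation}

Let $0<\tau\le\epsilon$. Each logarithm in the sum in \eqref{logF} lies
between $\log(\tau/2)-\log^+(\tau r/|z-a_i|)$ and $\log2$. If
$\delta\log(2/\tau)$ is small enough, it follows that
\[
\log^+|F(z)|\le\sum_{\text{poles}}\log^+\frac{\tau r}{|z-a|},\qquad
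z\in rI_- .
\]
Thus only the poles within distance $\tau r$ of $rI_-$ contribute to the
second term of \eqref{prox}, and each contributes at most $C\tau$. We choose
the absolute constant $\tau$, before $\delta$, so that $C\tau\le1/40$. By
Lemma \ref{majorant}(i), this contribution and the term $v_{E^c}(a/r)$ of
\eqref{main} add up to at most $v(a/r)$. The third term of \eqref{prox} is
treated in the same way, with zeros in place of poles.
\end{proof}

\subsection{Estimate by critical points}

\begin{lem}\label{crit}
We have $T(r)\le\sum_{|z_i|\le2R}v^*(z_i/r)+\mathcal E$.
\end{lem}

\begin{proof}
Put $V(\zeta)=\max\{v(\zeta/r)-1/\Lambda,\,0\}$. The function $F$ has at
most $CT(2R)$ zeros and poles in $|z|<R$. So Lemma \ref{zeros} gives
\begin{equation}\label{TV}
T(r)\le\sum_{a\ne0}V(a)+\mathcal E .
\end{equation}
The function $V$ is subharmonic in $\C\setminus\{0\}$, vanishes for
$|\zeta|\ge R$, and equals $-\frac\beta\pi\log|\zeta|+O(1)$ near $0$. Hence
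$V(\zeta)=\int\log|1-z/\zeta|\,d\omega(z)$, where $\omega$ is a positive
measure of mass $\beta/\pi$ on $|z|\le R$. Since $V$ vanishes near infinity,
$\int z^kd\omega=0$ for $k\ge1$.

Let $\Phi$ be $F'/F$ or $zF'/F$, whichever is finite and nonzero at the
origin. Factor it in a neighborhood of $|z|\le R$ into a rational function
and a zero-free holomorphic function. This gives
\begin{equation}\label{jensen}
\sum_{\Phi(a)=\infty}V(a)-\sum_{\Phi(\zeta)=0}V(\zeta)
=\int\log\Bigl|\frac{\Phi(0)}\Phi\Bigr|\,d\omega
\le\int\log^+\frac1{R|\Phi|}\,d\omega+O(\log r).
\end{equation}

Let $\Omega$ be a component of $\{|\Phi|<1/R\}$ that meets $|z|\le R$. We
claim that $\operatorname{diam}\Omega<\epsilon|\zeta|$ for all
$\zeta\in\Omega$. The components inside $|z|<8^{j_0}$ shrink to zeros of
$\Phi$ as $r\to\infty$, so the claim holds for them. Any other $\Omega$
contains a point $\zeta_1$ with $8^{j_0}\le|\zeta_1|\le R$. Take
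$t=8^i\in[2|\zeta_1|,16|\zeta_1|)$. At the points of $\Omega$ with
$|z-\zeta_1|<|\zeta_1|/2$ we have
\[
|F'/F|<1/R\le16/t\le16\delta|K_i|<|K_i|/2 .
\]
By Lemma \ref{cluster}(i) and connectedness,
$\operatorname{diam}\Omega\le C\delta|\zeta_1|$. The claim follows.

In $\Omega$ the function $\log(1/(R|\Phi|))$ is the sum of the Green
functions $G_\Omega(\cdot,\zeta)$ over the zeros $\zeta\in\Omega$ of $\Phi$.
By the Riesz decomposition,
\[
V(\zeta)+\int_\Omega G_\Omega(z,\zeta)\,d\omega(z)
\]
is the value at $\zeta$ of the least harmonic majorant of $V$ in $\Omega$.
By the claim and Lemma \ref{majorant}(ii), it is at most $v^*(\zeta/r)$. So
\eqref{jensen} gives
\[
\sum_{\Phi(a)=\infty}V(a)\le\sum_{\Phi(\zeta)=0,\ |\zeta|\le2R}v^*(\zeta/r)
+O(\log r).
\]
The left hand side counts each zero or pole $a\ne0$ of $F$ once. If $a$ has
multiplicity $l$, then it is a critical point of multiplicity $l-1$, it is
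not a zero of $\Phi$, and $V(a)\le v^*(a/r)$. Add the missing terms and use
\eqref{TV}.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
We have $\nu_1(2R)\,v^*(2\Lambda)\le T(8R)/\Lambda$. So Lemma \ref{crit} and
\eqref{vstar} give
\[
T(r)\le\frac1\pi\int_0^\infty N_1(\min\{sr,2R\})\,
\frac{\sin\beta\;ds}{1+2s\cos\beta+s^2}+\mathcal E .
\]
Divide by $T(r)$, and let $r\to\infty$ along P\'olya peaks for which $\beta$
converges. Denote the limit again by $\beta$. By \eqref{H}, \eqref{peak}
and Fatou's lemma,
\[
1\le\frac c\pi\int_0^\infty\frac{s^\rho\sin\beta\;ds}{1+2s\cos\beta+s^2}
+C\Lambda^{\rho-1}
=c\,\frac{\sin\rho\beta}{\sin\pi\rho}+C\Lambda^{\rho-1}
\le\frac c{\sin\pi\rho}+C\Lambda^{\rho-1}.
\]
Letting $\Lambda\to\infty$ we get $c\ge\sin\pi\rho$.

Thus $\varkappa_1(\rho)\ge\min\{c_0,\sin\pi\rho\}$ for $0<\rho<1$. Choose
$\rho_0\in(1/2,1)$ with $\sin\pi\rho_0\le c_0$. For $\rho_0<\rho<1$ the
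matching upper bound is given by Theorem \ref{B}(i).
\qed

\begin{thebibliography}{MTV2}

\bibitem[ALTZ]{ALTZ} A.~Alexandrov, S.~Leurent, Z.~Tsuboi, A.~Zabrodin,
{\it The master $T$-operator for the Gaudin model and the KP hierarchy},
arXiv:1306.1111.

\bibitem[DS]{DS} D.~Drasin, D.~F.~Shea, {\it P\'olya peaks and the
oscillation of positive functions}, Proc. Amer. Math. Soc. {\bf34} (1972),
403--411.

\bibitem[EF]{EF} A.~Edrei, W.~H.~J.~Fuchs, {\it The deficiencies of
meromorphic functions of order less than one}, Duke Math. J. {\bf27}
(1960), 233--249.

\bibitem[E]{E} A.~Eremenko, {\it Meromorphic functions with small
ramification}, Indiana Univ. Math. J. {\bf42} (1993), 1193--1218.

\bibitem[EZ]{EZ} A.~Eremenko, T.~Zhang, {\it Holomorphic curves of finite
lower order with few inflection points}, arXiv:2609.38032.

\bibitem[EFK]{EFK} P.~Etingof, E.~Frenkel, D.~Kazhdan, {\it A general
framework for the analytic Langlands correspondence}, arXiv:2311.03743.

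\bibitem[GO]{GO} A.~A.~Goldberg, I.~V.~Ostrovskii, {\it Value distribution
of meromorphic functions}, Amer. Math. Soc., 2008.

\bibitem[KP]{KP} S.~N.~Karp, K.~Purbhoo, {\it Universal Pl\"ucker
coordinates for the Wronski map and positivity in real Schubert calculus},
arXiv:2309.04645.

\bibitem[L]{L} B.~Ya.~Levin, {\it Distribution of zeros of entire
functions}, Amer. Math. Soc., 1980.

\bibitem[MTV1]{MTV1} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it Schubert
calculus and representations of the general linear group}, J. Amer. Math.
Soc. {\bf22} (2009), 909--940.

\bibitem[MTV2]{MTV2} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it Bethe
subalgebras of the group algebra of the symmetric group}, Transform. Groups
{\bf18} (2013), 767--801.

\bibitem[S]{S} D.~F.~Shea, {\it On the frequency of multiple values of a
meromorphic function of small order}, Michigan Math. J. {\bf32} (1985),
109--116.

\bibitem[T]{T} X.~Tolsa, {\it Analytic capacity, the Cauchy transform, and
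non-homogeneous Calder\'on--Zygmund theory}, Progress in Mathematics
{\bf307}, Birkh\"auser, 2014.

\end{thebibliography}

\end{document}
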